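\documentclass{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{introtheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\exc}{exc}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\newcommand{\Lop}{\mathcal L}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\ty}[1]{\mathsf{#1}}
\numberwithin{equation}{section}

\begin{document}

\title[Eulerian polynomials of alternating groups]
{Oscillation bounds and real zeros for Eulerian polynomials of alternating groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A_n^+(x)$ and $A_n^-(x)$ be the descent polynomials of the even and the odd permutations of $n$ letters. Fulman, Kim, Lee, and Petersen conjectured that both have only real zeros. We prove this conjecture and its analogue for every subgroup of index two in an irreducible finite Coxeter group.

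The proof uses the Cayley transformation and the operators $\mathcal L_s=(z^2-1)\frac{d}{dz}+sz$. Suppose that a polynomial of degree $d$ is alternately at least $1$ and at most $-1$ at $d+1$ points of $[-1,1]$. Its image under $s^{-1}\mathcal L_s$ has the same property at $d+2$ points whenever $0<s\le d$, and this range is sharp. We also determine the irreducible groups of rank $d$ whose Eulerian polynomial stays real-rooted when the coefficient of each $x^k$ is changed by at most $\binom dk$. As consequences, we settle a conjecture of Shankar on excedances and prove a conjecture of Rossi.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

For a permutation $\pi$ in the symmetric group $\Sym_n$, let $\des(\pi)$ be the number of indices $i<n$ with $\pi(i)>\pi(i+1)$, and let $\exc(\pi)$ be the number of indices $i$ with $\pi(i)>i$. Both statistics have the \emph{Eulerian polynomial} $A_n(x)$ as their generating function. Frobenius~\cite{Frobenius} showed that its $n-1$ zeros are simple and negative. Splitting $\Sym_n$ into the alternating group and its complement gives the polynomials
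\[
 A_n^+(x)=\sum_{\sgn(\pi)=1}x^{\des(\pi)},\qquad
 A_n^-(x)=\sum_{\sgn(\pi)=-1}x^{\des(\pi)}.
\]
For example, $A_6^+(x)=1+29x+147x^2+155x^3+28x^4$. A theorem of D\'esarm\'enien and Foata~\cite{DF} expresses them through two Eulerian polynomials:
\begin{equation}\label{eq:DF}
 2A_n^\pm(x)=A_n(x)\pm(1-x)^{\lfloor n/2\rfloor}A_{\lceil n/2\rceil}(x).
\end{equation}
Fulman, Kim, Lee, and Petersen studied these polynomials in connection with riffle shuffles and central limit theorems.

\begin{conjecture}[{\cite[Conjecture~1.3]{FKLP}}]\label{conj:FKLP}
For $n\ge2$, the polynomials $A_n^+(x)$ and $A_n^-(x)$ have only real zeros.
\end{conjecture}

They verified this for $n\le100$ and reduced it to even $n$. Dey and Sivasubramanian~\cite{DS} proved that $A_n^\pm$ is $\gamma$-positive for $n\equiv0,1\pmod 4$. Shankar~\cite{Shankar} obtained ultra-log-concavity results for even and odd permutations and proposed the corresponding statement for excedances.

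\begin{conjecture}[{\cite[Conjecture~21]{Shankar}}]\label{conj:Shankar}
For $n\ge5$, the excedance polynomials of the even and of the odd permutations in $\Sym_n$ have only real zeros.
\end{conjecture}

For $n\ge4$, the second summand in~\eqref{eq:DF} has a multiple zero at $1$, so the zeros of the two summands do not interlace. We compare the sizes of the summands instead. For this we follow Ma~\cite{Ma}, who studied linear combinations of Eulerian polynomials in the variable $z=(1+x)/(1-x)$. In this variable the Eulerian recurrences are given by the operators
\[
 \Lop_sP=(z^2-1)P'+szP.
\]
Ma found the exact parameter ranges in which pairs of these operators preserve interlacing. We find the exact range in which they preserve a lower bound on the extreme values.

Let $d\ge1$ and $\lambda\ge0$. A real polynomial $P$ of degree $d$ \emph{oscillates with amplitude} $\lambda$ if there are points $1=z_0>z_1>\cdots>z_d=-1$ such that
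\begin{equation}\label{eq:osc}
 (-1)^jP(z_j)\ge\lambda\qquad(0\le j\le d).
\end{equation}
It oscillates \emph{strictly} with amplitude $\lambda$ if the points can be chosen so that the inequalities with $0<j<d$ are strict.

\begin{introtheorem}\label{thm:operator}
Fix $d\ge1$ and $s>0$. The operator $s^{-1}\Lop_s$ preserves oscillation with amplitude one for all polynomials of degree $d$ if and only if $s\le d$. If $s<d$, then every such image oscillates strictly with amplitude one.
\end{introtheorem}

Theorem~\ref{thm:operator} lets us add one lower Eulerian polynomial at each step of the recurrence. This handles combinations with any number of terms.

\begin{introtheorem}\label{thm:dominated}
Let $n\ge6$, and let $c_1,\ldots,c_{n-1}$ be real numbers with $|c_1|+\cdots+|c_{n-1}|\le1$. Then
\[
 A_n(x)+\sum_{j=1}^{n-1}c_j(1-x)^{n-j}A_j(x)
\]
has only simple nonpositive zeros.
\end{introtheorem}

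By~\eqref{eq:DF}, this proves Conjecture~\ref{conj:FKLP} for $n\ge6$. The remaining four values of $n$ are covered in Corollary~\ref{cor:FKLP}. Neither bound in Theorem~\ref{thm:dominated} can be improved. If $c<-1$, then $A_n+c(1-x)^{n-1}$ changes sign on $(0,1)$. For $n=3,4,5$, the polynomial $\frac12\bigl(A_n+(1-x)^{n-1}\bigr)$ equals
\begin{equation}\label{eq:small}
 1+x+x^2,\qquad 1+4x+7x^2,\qquad 1+11x+36x^2+11x^3+x^4,
\end{equation}
respectively. None of these has a real zero. For the last one, note that it equals $x^2(v^2+11v+34)$ with $v=x+x^{-1}$.

Now let $(W,S)$ be an irreducible finite Coxeter system of rank $d=|S|$, with length function $\ell$. Put $\des(w)=|\{s\in S:\ell(ws)<\ell(w)\}|$ and $W(x)=\sum_{w\in W}x^{\des(w)}$. We write Coxeter types in sans serif, so that $\Sym_n$ has type $\ty A_{n-1}$. Brenti~\cite{Brenti} proved that $W(x)$ has only real zeros in type $\ty B$ and in the exceptional types. Savage and Visontai~\cite{SV} proved his conjecture that the same holds in type $\ty D$. The next theorem shows that, with three exceptions, this property survives a change in all coefficients.

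\begin{introtheorem}\label{thm:robust}
Let $W$ be an irreducible finite Coxeter group of rank $d\ge2$. The polynomial
\[
 W(x)+\sum_{k=0}^dr_kx^k
\]
has only real zeros for all real $r_0,\ldots,r_d$ with $|r_k|\le\binom dk$ if and only if $W$ is not of type $\ty A_2$, $\ty A_3$, or $\ty A_4$. In that case the zeros are nonpositive, and they are simple unless $W$ has type $\ty B_2$ or $\ty D_4$.
\end{introtheorem}

For a subgroup $K$ of index two in $W$, let
\[
 W^+(x)=\sum_{w\in K}x^{\des(w)},\qquad W^-(x)=\sum_{w\in W\setminus K}x^{\des(w)}.
\]
The main example is the subgroup of elements of even length. Its descent polynomial is studied for type $\ty B$ in~\cite{FKLP} and for types $\ty B$ and $\ty D$ in~\cite{DS}.

\begin{introtheorem}\label{thm:main}
Let $K$ be a subgroup of index two in an irreducible finite Coxeter group $W$. For all $a,b\ge0$ with $a+b>0$, the polynomial $aW^+(x)+bW^-(x)$ has only nonpositive real zeros. The zeros are simple, except for the multiples of $W^+(x)=(1+x)^2$ in type $\ty B_2$ and of $W^-(x)=24x(1+x)^2$ in type $\ty D_4$.
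\end{introtheorem}

The case $a=b$ recovers the real-rootedness of $W(x)$. Irreducibility cannot be dropped, since the elements of even length in type $\ty A_1\times\ty A_1$ have descent polynomial $1+x^2$.

Theorem~\ref{thm:operator} is proved in Section~\ref{sec:operator}. Section~\ref{sec:FKLP} derives Theorem~\ref{thm:dominated} and Conjecture~\ref{conj:FKLP} from it. Sections~\ref{sec:robust} and~\ref{sec:main} contain the proofs of Theorems~\ref{thm:robust} and~\ref{thm:main}, which use the classification of finite Coxeter groups. In Section~\ref{sec:further} we show that Conjecture~\ref{conj:Shankar} holds with exactly one exception, and we prove a conjecture of Rossi~\cite{Rossi}.

\section{Proof of Theorem~\ref{thm:operator}}\label{sec:operator}

We first record how oscillation in $z$ gives real zeros in $x$. We then write an oscillating polynomial as the real part of a curve that winds around the unit disk. The operator $\Lop_s$ multiplies this curve by an ellipse.

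\subsection{The Cayley transformation}

Let $f(x)=\sum_{k=0}^df_kx^k$ be a real polynomial, and put $x=(z-1)/(z+1)$. The \emph{transform of $f$ in degree $d$} is
\[
 \widehat f(z)=\frac{f(x)}{(1-x)^d}
 =\sum_{k=0}^df_k\Bigl(\frac{z-1}2\Bigr)^k\Bigl(\frac{z+1}2\Bigr)^{d-k}.
\]
Its coefficient of $z^d$ is $2^{-d}f(1)$. The transform of $(1-x)^ef$ in degree $d+e$ is again $\widehat f$. By the binomial theorem,
\begin{equation}\label{eq:sup}
 |f_k|\le\tbinom dk\ \text{ for all }k
 \quad\Longrightarrow\quad |\widehat f(z)|\le1\ \text{ for }-1\le z\le1.
\end{equation}
If $\widehat f(z)=C\prod_{j=1}^d(z-\zeta_j)$, then $f(x)=C\prod_{j=1}^d\bigl((1-\zeta_j)+(1+\zeta_j)x\bigr)$. Hence \emph{$f$ has only simple nonpositive zeros whenever $\widehat f$ has $d$ simple zeros in $[-1,1]$}. We use this fact without further mention.

Let $B_n(x)$ be the Eulerian polynomial of type $\ty B_n$. We have the classical expansions
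\begin{equation}\label{eq:series}
 \frac{A_n(x)}{(1-x)^{n+1}}=\sum_{k\ge0}(k+1)^nx^k,\qquad
 \frac{B_n(x)}{(1-x)^{n+1}}=\sum_{k\ge0}(2k+1)^nx^k
\end{equation}
(see~\cite{Brenti,Petersen}). Let $G_n$ be the transform of $A_n$ in degree $n-1$, and let $H_n$ be the transform of $B_n$ in degree $n$. Then $\sum_{k\ge1}k^nx^k=\frac14(z^2-1)G_n$ and $\sum_{k\ge0}(2k+1)^nx^k=\frac12(z+1)H_n$. Since $x\frac{d}{dx}=\frac12(z^2-1)\frac{d}{dz}$, applying $x\frac d{dx}$ to the first series and $1+2x\frac d{dx}$ to the second gives
\begin{equation}\label{eq:rec}
 G_{n+1}=\tfrac12\Lop_2G_n,\qquad H_{n+1}=\Lop_1H_n,\qquad G_1=1,\quad H_1=z.
\end{equation}
Up to normalization, these are the recurrences in~\cite[Section~2]{Ma}.

\begin{lemma}\label{lem:perturb}
Let $P$ be a real polynomial of degree $d\ge2$.
\begin{enumerate}
\item[$(i)$] $P$ oscillates strictly with amplitude zero if and only if it has a positive leading coefficient and $d$ simple zeros in $[-1,1]$.
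\item[$(ii)$] Suppose that $P$ oscillates strictly with amplitude $\lambda$. Let $R$ be a real polynomial of degree at most $d$ with $|R|\le\mu\le\lambda$ on $[-1,1]$. Then $P+R$ has degree $d$ and oscillates strictly with amplitude $\lambda-\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q$ have degree at most $d$ and satisfy $(-1)^jQ(z_j)\ge0$ for all $j$, strictly for $0<j<d$. Then $Q\ne0$, and $Q$ has a zero in each of the $d$ disjoint intervals
\[
 (z_1,1],\qquad (z_{j+1},z_j)\quad(1\le j\le d-2),\qquad [-1,z_{d-1}).
\]
So $Q$ has degree $d$ and its zeros are simple. Exactly one of them exceeds $z_1$, and $Q(z_1)<0$, so the leading coefficient is positive. This proves one direction of~$(i)$. For the other, place $z_1,\ldots,z_{d-1}$ between consecutive zeros of $P$. For~$(ii)$, keep the points $z_j$ that work for $P$ and take $Q=P+R$.
\end{proof}

\begin{lemma}\label{lem:rolle}
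If $P$ has degree $d\ge1$ and $d$ simple zeros in $[-1,1]$, then $\Lop_2P$ has $d+1$ simple zeros in $[-1,1]$. The two leading coefficients have the same sign.
\end{lemma}

\begin{proof}
The polynomial $\Lop_2P$ is the derivative of $(z^2-1)P$. All zeros of this product lie in $[-1,1]$ and have multiplicity at most two. Its derivative has a simple zero at each double zero and, by Rolle's theorem, a zero between any two consecutive distinct zeros. These $d+1$ zeros are distinct.
\end{proof}

\subsection{Curves around the origin}

A continuous function $Z\colon[0,\pi]\to\mathbb C\setminus\{0\}$ \emph{makes $d$ half-turns} if it has a continuous argument equal to $0$ at $\theta=0$ and to $d\pi$ at $\theta=\pi$. The numbers of half-turns add under multiplication. For $\alpha,\beta>0$, the ellipse $\alpha\cos\theta+i\beta\sin\theta$ makes one half-turn.

\begin{lemma}\label{lem:winding}
Let $P$ be a real polynomial of degree $d\ge1$ with $P(\cos\theta)=\re Z(\theta)$, where $Z$ makes $d$ half-turns. If $|Z|\ge1$ on $[0,\pi]$, then $P$ oscillates with amplitude one. If also $|Z|>1$ on $(0,\pi)$, then it does so strictly.
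\end{lemma}

\begin{proof}
Put $\theta_0=0$ and $\theta_d=\pi$. For $0<j<d$, let $\theta_j$ be the first point at which the argument of $Z$ equals $j\pi$. Then $\theta_0<\theta_1<\cdots<\theta_d$ and $(-1)^jP(\cos\theta_j)=|Z(\theta_j)|$.
\end{proof}

The next lemma is a converse. Its first half is the classical zero-counting proof of the Bernstein--Szeg\H{o} inequality~\cite[Section~5.1]{BE}, with the roles of the two trigonometric polynomials exchanged.

\begin{lemma}\label{lem:BS}
Let $P$ have degree $d\ge1$ and oscillate with amplitude one. Put $p(\theta)=P(\cos\theta)$ and
\[
 Z(\theta)=p(\theta)-\frac id\,p'(\theta).
\]
Then $|Z|\ge1$ on $[0,\pi]$, and $Z$ makes $d$ half-turns.
\end{lemma}

\begin{proof}
Suppose that $|Z(\theta_*)|<1$, and let $h(\theta)=\re\bigl(Z(\theta_*)e^{id(\theta-\theta_*)}\bigr)$. Then $|h|<1$ everywhere, $h(\theta_*)=p(\theta_*)$, and $h'(\theta_*)=p'(\theta_*)$. With $z_j$ as in~\eqref{eq:osc}, the difference $p-h$ has sign $(-1)^j$ at $\pm\arccos z_j$. These are $2d$ points modulo $2\pi$, and the signs alternate around the circle. Thus $p-h$ has $2d$ distinct zeros modulo $2\pi$. A nonzero trigonometric polynomial of degree at most $d$ has at most $2d$ zeros counted with multiplicity, so all zeros of $p-h$ are simple. This contradicts the multiple zero at $\theta_*$.

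By~\eqref{eq:osc}, $P$ has $d$ simple zeros in $(-1,1)$. Hence $p$ has exactly $d$ zeros $\phi_1<\cdots<\phi_d$ in $[0,\pi]$, and $p'(\phi_j)$ has sign $(-1)^j$. The curve $Z$ starts at $P(1)>0$. It meets the imaginary axis only at the $\phi_j$, where its imaginary part has sign $(-1)^{j-1}$. After $\phi_j$ it stays in the half-plane $(-1)^j\re Z>0$ until the next such point. Its argument at $\phi_j$ is therefore $(j-\frac12)\pi$. Since $Z(\pi)=P(-1)$ is real, the final argument is $d\pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:operator}]
Let $P$, $p$, and $Z$ be as in Lemma~\ref{lem:BS}. The operator $\Lop_s$ raises the degree by one and multiplies the leading coefficient by $d+s$. Since $p'(\theta)=-\sin\theta\,P'(\cos\theta)$, we have $(\Lop_sP)(\cos\theta)=s\cos\theta\,p(\theta)+\sin\theta\,p'(\theta)$. Equivalently,
\begin{equation}\label{eq:ellipse}
 s^{-1}(\Lop_sP)(\cos\theta)
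 =\re\Bigl(\bigl(\cos\theta+i\tfrac ds\sin\theta\bigr)Z(\theta)\Bigr).
\end{equation}
The product on the right makes $d+1$ half-turns. If $s\le d$, its first factor has modulus at least one. If $s<d$, that modulus exceeds one on $(0,\pi)$. Lemma~\ref{lem:winding} now gives both positive assertions.

Suppose that $s>d$. The Chebyshev polynomial $P$ defined by $P(\cos\theta)=\cos d\theta$ oscillates with amplitude one and has $Z(\theta)=e^{id\theta}$. By~\eqref{eq:ellipse}, $|s^{-1}\Lop_sP|<1$ on $(-1,1)$. The image has degree at least two, so it does not oscillate with amplitude one.
\end{proof}

\section{The conjecture of Fulman, Kim, Lee, and Petersen}\label{sec:FKLP}

The transform in degree $n-1$ of the polynomial in Theorem~\ref{thm:dominated} is $G_n+\sum_jc_jG_j$. We build this sum by alternately applying $\frac12\Lop_2$ and adding a constant. A related device appears in Alexandersson's proof of real-rootedness for descents on derangements~\cite{Alexandersson}, where two polynomials $h(x)$ and $h(x)+1$ are carried through the Eulerian recurrence together.

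\begin{proposition}\label{prop:horner}
Let $n\ge6$ and $\sum_{j=1}^{n-1}|c_j|\le1$. Then $G_n+\sum_{j=1}^{n-1}c_jG_j$ oscillates strictly with amplitude $1-\sum_{j=1}^{n-1}|c_j|$.
\end{proposition}

\begin{proof}
Recurrence~\eqref{eq:rec} gives
\begin{gather*}
 G_1=1,\qquad G_2=z,\qquad G_3=\tfrac12(3z^2-1),\qquad G_4=3z^3-2z,\\
 G_5=1-\tfrac{15}2z^2(1-z^2),\qquad G_6=\tfrac12(45z^5-60z^3+17z).
\end{gather*}
On $[-1,1]$ we have $-\frac12\le G_3\le1$ and $-\frac78\le G_5\le1$. The critical values of $G_4$ are $\pm4\sqrt2/9$. Thus $|G_j|\le1$ on $[-1,1]$ for $j\le5$. The polynomial $G_6$ is odd, and
\[
 G_6(1)=1,\qquad G_6(\tfrac45)=-\tfrac{742}{625},\qquad G_6(\tfrac12)=\tfrac{77}{64}.
\]
Hence $G_6$ oscillates strictly with amplitude one.

For $6\le m\le n$, put
\[
 P_m=G_m+\sum_{j=1}^{m-1}c_{n-m+j}G_j,\qquad
 \lambda_m=1-\sum_{j=1}^{m-1}|c_{n-m+j}|\ge0.
\]
We show by induction that $P_m$, which has degree $m-1$, oscillates strictly with amplitude $\lambda_m$. For $m=6$, this follows from Lemma~\ref{lem:perturb}$(ii)$ and the preceding paragraph.

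Assume the claim for some $m<n$. Then $\frac12\Lop_2P_m$ oscillates strictly with amplitude $\lambda_m$. If $\lambda_m>0$, this is Theorem~\ref{thm:operator} for $P_m/\lambda_m$ with $s=2<m-1$. If $\lambda_m=0$, it follows from Lemmas~\ref{lem:perturb}$(i)$ and~\ref{lem:rolle}. By~\eqref{eq:rec},
\[
 P_{m+1}=\tfrac12\Lop_2P_m+c_{n-m},\qquad \lambda_{m+1}=\lambda_m-|c_{n-m}|.
\]
Lemma~\ref{lem:perturb}$(ii)$ completes the induction, and the case $m=n$ is the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dominated}]
By Proposition~\ref{prop:horner} and Lemma~\ref{lem:perturb}$(i)$, the transform in degree $n-1$ has $n-1$ simple zeros in $[-1,1]$.
\end{proof}

\begin{corollary}\label{cor:FKLP}
Let $n\ge2$ and $a,b\ge0$ with $a+b>0$. Then $aA_n^+(x)+bA_n^-(x)$ has only simple nonpositive zeros. In particular, Conjecture~\ref{conj:FKLP} holds.
\end{corollary}

\begin{proof}
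Put $c=(a-b)/(a+b)\in[-1,1]$. By~\eqref{eq:DF}, the polynomial is a positive multiple of $A_n+c(1-x)^{\lfloor n/2\rfloor}A_{\lceil n/2\rceil}$. Theorem~\ref{thm:dominated} applies when $n\ge6$. For $n=2$ and $n=4$, the transforms are
\[
 G_2+cG_1=z+c,\qquad G_4+cG_2=z(3z^2-2+c).
\]
All their zeros are simple and lie in $[-1,1]$. Applying $\frac12\Lop_2$ gives the transforms $G_3+cG_2$ and $G_5+cG_3$ for $n=3$ and $n=5$, so Lemma~\ref{lem:rolle} covers these cases.
\end{proof}

\section{Proof of Theorem~\ref{thm:robust}}\label{sec:robust}

Write $\widehat W$ for the transform of $W(x)$ in degree $d$, the rank of $W$. We show that $\widehat W$ oscillates with amplitude one outside the three excluded types. Theorem~\ref{thm:operator} does this in types $\ty A$ and $\ty B$. In type $\ty D$ we construct the curve in Lemma~\ref{lem:winding} directly, as a product of ellipses.

\subsection{Type \texorpdfstring{$\ty D$}{D}}

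Let $n\ge4$. By Stembridge's identity~\cite{Stembridge94}, the Eulerian polynomial of type $\ty D_n$ is $D_n(x)=B_n(x)-n2^{n-1}xA_{n-1}(x)$. Put
\[
 Q_n(u)=(1+u)A_n(u)-nuA_{n-1}(u).
\]
Yang and Zhang~\cite{YZ} used the weak Hurwitz stability of $Q_n$ to reprove that $D_n$ has only real zeros. The link between the two polynomials is that
\begin{equation}\label{eq:even}
 \text{the even part of }(1+u)^nQ_n(u)\text{ is }D_n(u^2).
\end{equation}
Indeed, \eqref{eq:series} gives
\[
 \frac{(1+u)^{n+1}A_n(u)}{(1-u^2)^{n+1}}=\sum_{k\ge0}(k+1)^nu^k,\qquad
 \frac{u(1+u)^nA_{n-1}(u)}{(1-u^2)^n}=\sum_{k\ge1}k^{n-1}u^k.
\]
Keeping the terms with $k$ even shows that the two numerators have even parts $B_n(u^2)$ and $2^{n-1}u^2A_{n-1}(u^2)$.

We need a lower bound for $|Q_n|$ on the imaginary axis. It involves the Euler zigzag numbers $E_n$, defined by $\sum_{n\ge0}E_nt^n/n!=\sec t+\tan t$.

\begin{lemma}\label{lem:euler}
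The number $E_n-\frac n2E_{n-1}$ equals one for $n=4$ and exceeds one for $n\ge5$.
\end{lemma}

\begin{proof}
The first assertion holds because $E_3=2$ and $E_4=5$. Put $e_k=E_k/k!$ and $\delta_k=e_k-\frac12e_{k-1}$, so that $\delta_1=\frac12$ and $\delta_2=0$. The function $y=\sec t+\tan t$ satisfies $2y'=1+y^2$. Hence $2ne_n=\sum_{k=0}^{n-1}e_ke_{n-1-k}$ for $n\ge2$. Subtracting half of the same identity at index $n-1$ gives
\[
 2n\delta_n=\sum_{k=1}^{n-1}\delta_ke_{n-1-k}\qquad(n\ge3).
\]
By induction, every $\delta_k$ is nonnegative. Keeping only the term $k=1$, we get
\[
 E_n-\tfrac n2E_{n-1}=n!\,\delta_n\ge\tfrac14(n-1)E_{n-2}\ge2\qquad(n\ge5).\qedhere
\]
\end{proof}

The factorization below and its evaluation at $u=i$ are a special case of Ma's analysis in~\cite[Section~5]{Ma}. We include the short proof.

\begin{lemma}\label{lem:factor}
Let $n=2m+\varepsilon\ge4$ with $\varepsilon\in\{0,1\}$. There are $\tau_1,\ldots,\tau_m>0$ such that
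\[
 Q_n(u)=(1+u)^\varepsilon\prod_{j=1}^m(1+2\tau_ju+u^2),\qquad
 \tau_1\cdots\tau_m=E_n-\tfrac n2E_{n-1}.
\]
\end{lemma}

\begin{proof}
The $n-2$ zeros of $A_{n-1}$ are simple, negative, and closed under taking reciprocals. So exactly $m-1$ of them, say $\rho_1<\cdots<\rho_{m-1}$, lie below $-1$. The recurrence $A_n=(1+(n-1)u)A_{n-1}+u(1-u)A_{n-1}'$ gives
\[
 Q_n(\rho_j)=\rho_j(1-\rho_j^2)A_{n-1}'(\rho_j),
\]
which has sign $(-1)^{n-j}$. As $Q_n$ is monic of degree $n$, its sign near $-\infty$ is $(-1)^n$. Therefore $Q_n$ has at least $m-1$ distinct zeros below $-1$.

Since $u^nQ_n(1/u)=Q_n(u)$, these $m-1$ zeros and their reciprocals give factors $1+2\tau_ju+u^2$ with $\tau_j>1$ for $j<m$. For odd $n$, the same symmetry gives the factor $1+u$. What remains is a real monic quadratic with constant term one, which we write as $1+2\tau_mu+u^2$.

At $u=i$, the $j$th quadratic factor equals $(1+i)^2\tau_j$. The classical evaluation $A_k(i)=(1+i)^{k-1}E_k$ (see~\cite[Section~5]{Ma} for a proof) now gives
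\[
 (1+i)^n\tau_1\cdots\tau_m=Q_n(i)=(1+i)^n\bigl(E_n-\tfrac n2E_{n-1}\bigr).
\]
The product of the $\tau_j$ is positive by Lemma~\ref{lem:euler}, so $\tau_m>0$.
\end{proof}

\begin{proposition}\label{prop:D}
For $n\ge4$, the transform $\widehat{D_n}$ oscillates with amplitude one. It does so strictly for $n\ge5$.
\end{proposition}

\begin{proof}
For $0\le\theta<\pi$, put $u=i\tan(\theta/2)$. The point $x=u^2$ corresponds to $z=\cos\theta$. At an imaginary point, the even part of a real polynomial is its real part. Thus~\eqref{eq:even} gives
\[
 \widehat{D_n}(\cos\theta)=\re\frac{(1+u)^nQ_n(u)}{(1-u^2)^n}=\re\frac{Q_n(u)}{(1-u)^n}.
\]
We have
\[
 \frac{1+u}{1-u}=e^{i\theta},\qquad
 \frac{1+2\tau u+u^2}{(1-u)^2}=e^{i\theta}(\cos\theta+i\tau\sin\theta).
\]
By Lemma~\ref{lem:factor} and continuity, $\widehat{D_n}(\cos\theta)=\re Z(\theta)$ on $[0,\pi]$, where
\[
 Z(\theta)=e^{i(m+\varepsilon)\theta}\prod_{j=1}^m(\cos\theta+i\tau_j\sin\theta).
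\]
This curve makes $2m+\varepsilon=n$ half-turns. The weighted inequality of arithmetic and geometric means gives
\[
 |Z(\theta)|^2=\prod_{j=1}^m(\cos^2\theta+\tau_j^2\sin^2\theta)
 \ge(\tau_1\cdots\tau_m)^{2\sin^2\theta}.
\]
By Lemmas~\ref{lem:euler} and~\ref{lem:factor}, the right side is at least one, and it exceeds one on $(0,\pi)$ when $n\ge5$. Now apply Lemma~\ref{lem:winding}.
\end{proof}

For example, at $n=4$ the parameters $\tau_j$ are $2\pm\sqrt3$, and $\widehat{D_4}(z)=12z^4-12z^2+1$. Its middle extreme value is exactly one.

\subsection{The exceptional types}

Write $W(x)=\sum_j\gamma_jx^j(1+x)^{d-2j}$ and $\Gamma(y)=\sum_j\gamma_j(-y)^j$. Table~\ref{tab:exceptional} lists the known vectors $(\gamma_0,\gamma_1,\ldots)$ for the six exceptional groups of rank at least three; see~\cite{Stembridge08,Petersen}. They can also be recomputed from~\eqref{eq:parabolic} below with $q=1$.

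\begin{table}[htbp]
\centering
\small
\caption{The $\gamma$-vectors of the exceptional groups and the values of $\Gamma$ used in Proposition~\ref{prop:exceptional}.}
\label{tab:exceptional}
\begin{tabular}{@{}llrrr@{}}
\toprule
Type & $\gamma_0,\gamma_1,\ldots$ & $\Gamma(1/100)$ & $\Gamma(1/4)$ & $\Gamma(2)$\\
\midrule
$\ty H_3$ & $1,\ 56$ & & $-13$ & \\
$\ty F_4$ & $1,\ 232,\ 208$ & & $-44$ & \\
$\ty H_4$ & $1,\ 2632,\ 3856$ & & $-416$ & \\
$\ty E_6$ & $1,\ 1266,\ 7104,\ 3104$ & $<-10$ & $80$ & \\
$\ty E_7$ & $1,\ 17628,\ 221808,\ 282176$ & $<-153$ & $5048$ & $-1405431$\\
$\ty E_8$ & $1,\ 881744,\ 23045856,$ & $<-6575$ & $292816$ & $-144704799$\\
 & $63613184,\ 17111296$ & & & \\
\bottomrule
\end{tabular}
\end{table}

\begin{proposition}\label{prop:exceptional}
For each group in Table~\ref{tab:exceptional}, $\widehat W$ oscillates strictly with amplitude one.
\end{proposition}

\begin{proof}
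We have $\widehat W(z)=\sum_j\gamma_j\bigl(\frac{z^2-1}4\bigr)^jz^{d-2j}$. Hence $\widehat W(1)=1$, $\widehat W(-z)=(-1)^d\widehat W(z)$, and
\[
 \widehat W\bigl((1+4y)^{-1/2}\bigr)=\frac{\Gamma(y)}{(1+4y)^{d/2}}\qquad(y\ge0).
\]
For each group the table gives $\Gamma$ at $\lfloor(d-1)/2\rfloor$ points $y_1<y_2<\cdots$. At $y=\frac1{100},\frac14,2$, the denominator is at most $2$, $2^{d/2}$, and $3^8$, respectively. So the points $z_j=(1+4y_j)^{-1/2}$ satisfy $(-1)^j\widehat W(z_j)>1$. For even $d$, take $z_{d/2}=0$, where $(-1)^{d/2}\widehat W(0)=2^{-d}\gamma_{d/2}>1$. The remaining points are $z_0=1$ and the reflections $z_{d-j}=-z_j$.
\end{proof}

\subsection{All irreducible groups}

\begin{proof}[Proof of Theorem~\ref{thm:robust}]
The polynomials in~\eqref{eq:small} show that types $\ty A_2$, $\ty A_3$, and $\ty A_4$ must be excluded. For every other group, $\widehat W$ oscillates with amplitude one, and it does so strictly outside types $\ty B_2$ and $\ty D_4$. To see this, we go through the classification.

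In type $\ty A_d$ with $d\ge5$, use Proposition~\ref{prop:horner} with all $c_j=0$. In type $\ty B_d$, the polynomial $H_2=2z^2-1$ oscillates with amplitude one. By~\eqref{eq:rec} and Theorem~\ref{thm:operator} with $s=1$, each $H_d$ with $d\ge3$ does so strictly. Propositions~\ref{prop:D} and~\ref{prop:exceptional} cover type $\ty D$ and the six groups in the table. The dihedral group $\ty I_2(m)$ with $m\ge5$ has $W(x)=1+(2m-2)x+x^2$, so $\widehat W(\pm1)=1$ and $\widehat W(0)=1-m/2<-1$.

Put $R(x)=\sum_kr_kx^k$. By~\eqref{eq:sup}, $|\widehat R|\le1$ on $[-1,1]$. When $\widehat W$ oscillates strictly, Lemma~\ref{lem:perturb} shows that $W+R$ has only simple nonpositive zeros.

In types $\ty B_2$ and $\ty D_4$, the polynomial $\widehat W$ oscillates strictly with every amplitude $\lambda\in[0,1)$. The same lemma shows that $W+\lambda R$ has only simple nonpositive zeros for these $\lambda$. The limit $W+R$ is nonzero, since its value at $1$ is at least $|W|-2^d>0$. By Hurwitz's theorem, its zeros are real and nonpositive.
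\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

The subgroup $K$ is the kernel of a nontrivial character $\chi\colon W\to\{\pm1\}$. Put
\[
 W^\chi(x)=\sum_{w\in W}\chi(w)x^{\des(w)}=W^+(x)-W^-(x).
\]
Outside type $\ty A$, this polynomial is small enough for Theorem~\ref{thm:robust}. Reiner~\cite{Reiner} computed it in types $\ty B$ and $\ty D$. We derive all cases from Poincar\'e polynomials.

\begin{lemma}\label{lem:signed}
Let $W$ be irreducible of rank $d$ and not of type $\ty A$. In type $\ty E_6$,
\[
 W^\chi(x)=1-9x^2+16x^3-9x^4+x^6.
\]
In all other types, $W^\chi(x)$ is $(1-x)^d$ or $(1-x)^{d-1}(1+x)$, and it is $(1-x)^d$ in types $\ty B_2$ and $\ty D_4$. In every case, the coefficient of $x^k$ has absolute value at most $\binom dk$.
\end{lemma}

\begin{proof}
First let $W$ be dihedral, with longest element $w_0$. Every element other than the identity and $w_0$ has one descent, and the values of $\chi$ sum to zero. Thus $W^\chi(x)=(1-x)(1-\chi(w_0)x)$. In type $\ty B_2$ the element $w_0$ is a square, so $\chi(w_0)=1$.

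Now let $d\ge3$. Let $\ell_\chi(w)$ count the letters $s$ with $\chi(s)=-1$ in a reduced word for $w$. Braid moves preserve this number. For $J\subseteq S$, put $\Pi_J(q)=\sum_{w\in W_J}q^{\ell_\chi(w)}$, where $W_J$ is the subgroup generated by $J$. By the parabolic factorization~\cite[Section~1.10]{Humphreys}, the elements with no descent in $J$ have generating polynomial $\Pi_S/\Pi_J$. An element with descent set $I$ is counted for all $J\subseteq S\setminus I$, and $\sum_{J\subseteq S\setminus I}x^{d-|J|}(1-x)^{|J|}=x^{|I|}$. Hence
\begin{equation}\label{eq:parabolic}
 \sum_{w\in W}q^{\ell_\chi(w)}x^{\des(w)}
 =\sum_{J\subseteq S}\frac{\Pi_S(q)}{\Pi_J(q)}\,x^{d-|J|}(1-x)^{|J|}.
\end{equation}
At $q=-1$ the left side is $W^\chi(x)$. Let $\nu(J)$ be the multiplicity of $-1$ as a zero of $\Pi_J$. Only the sets with $\nu(J)=\nu(S)$ contribute to the right side.

The polynomial $\Pi_J$ is a product over the irreducible components of $W_J$, and the factors are given in~\cite{Macdonald}. Write $[k]=1+q+\cdots+q^{k-1}$. A component on which $\chi$ is trivial contributes a constant. A component on which $\chi$ is the sign character contributes $\prod_j[d_j]$, where the $d_j$ are its degrees. The multiplicity of $-1$ is then the number of even degrees. The two other characters of $\ty B_k$ give
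\begin{equation}\label{eq:Bchars}
 k!\,(1+q)^k\qquad\text{and}\qquad\prod_{j=1}^k[j]\,(1+q^{j-1}),
\end{equation}
with multiplicities $k$ and $2\lfloor k/2\rfloor$. Each of the two other characters of $\ty F_4$ gives $6\,[3](1+q)^3(1+q^2)^2(1+q^3)$, with multiplicity four. No further cases occur, since $\chi$ agrees on generators joined by an edge with odd label. In particular, $\nu(J)\le|J|$ for all $J$.

If $\nu(S)=d$, then only $J=S$ contributes, and $W^\chi(x)=(1-x)^d$. All degrees are even in types $\ty B_d$, $\ty E_7$, $\ty E_8$, $\ty F_4$, $\ty H_3$, $\ty H_4$, and in type $\ty D_d$ with $d$ even. This leaves three cases.

\smallskip\noindent\emph{Type $\ty B_d$ with $d$ odd and the second character in~\eqref{eq:Bchars}.}
Here $\nu(S)=d-1$, so a proper contributing set has $\nu(J)=|J|=d-1$. The maximal parabolic subgroups are $\ty B_k\times\Sym_{d-k}$ for $0\le k<d$, with $\nu(J)=2\lfloor k/2\rfloor+\lfloor(d-k)/2\rfloor$. This equals $d-1$ only if $k$ is even and $d-k\le2$, that is, if $k=d-1$. Then $\Pi_S/\Pi_J=[d](1+q^{d-1})$, which is $2$ at $q=-1$. Thus
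\[
 W^\chi(x)=(1-x)^d+2x(1-x)^{d-1}=(1-x)^{d-1}(1+x).
\]

\smallskip\noindent\emph{Type $\ty D_d$ with $d\ge5$ odd.}
The degrees are $2,4,\ldots,2d-2$ and $d$, so again $\nu(S)=d-1$. The maximal parabolic subgroups are $\Sym_d$ and $\Sym_k\times\ty D_{d-k}$ for $1\le k\le d-2$. Only $\ty D_{d-1}$ has all its degrees even. The quotient $\Pi_S/\Pi_J$ is again $[d](1+q^{d-1})$, and we obtain the same polynomial.

\smallskip\noindent\emph{Type $\ty E_6$.}
The degrees are $2,5,6,8,9,12$, so $\nu(S)=4$. A component of type $\ty A_k$ has $\lceil k/2\rceil$ even degrees, which is the independence number of its diagram. The diagram of $\ty E_6$ has independence number three. So $\nu(J)\le3$ when all components have type $\ty A$. The other proper subsets are one of type $\ty D_4$ and two of type $\ty D_5$, each with four even degrees. For these, the value of $\Pi_S/\Pi_J$ at $-1$ is the ratio of the products of the even degrees, namely $1152/192=6$ and $1152/384=3$. Therefore
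\[
 W^\chi(x)=(1-x)^6+6x(1-x)^5+6x^2(1-x)^4=(1-x)^4(1+4x+x^2),
\]
which expands to the stated polynomial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The only subgroup of index two in $\Sym_n$ is the alternating group, so type $\ty A$ is Corollary~\ref{cor:FKLP}. In the other types, $aW^++bW^-$ is a positive multiple of $W+cW^\chi$, where $c=(a-b)/(a+b)\in[-1,1]$. By Lemma~\ref{lem:signed} and Theorem~\ref{thm:robust}, its zeros are real and nonpositive, and they are simple outside types $\ty B_2$ and $\ty D_4$.

In those two types, the last paragraph of the proof of Theorem~\ref{thm:robust} gives simple zeros for $|c|<1$. It remains to inspect $W^\pm=\frac12\bigl(W\pm(1-x)^d\bigr)$. In type $\ty B_2$, these are $(1+x)^2$ and $4x$. In type $\ty D_4$, the transform of $W^+$ is $6z^4-6z^2+1$, which has four simple zeros in $(-1,1)$, and $W^-=24x(1+x)^2$.
\end{proof}

\section{The conjectures of Shankar and Rossi}\label{sec:further}

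We first determine exactly when the two excedance polynomials have only real zeros. It follows that Conjecture~\ref{conj:Shankar} fails for the even permutations in $\Sym_5$ and holds in all other cases.

\begin{corollary}
Let $n\ge2$. The excedance polynomial of the even permutations in $\Sym_n$ has only real zeros if and only if $n\notin\{3,4,5\}$. That of the odd permutations has only real zeros if and only if $n\ne4$. For $n\ge6$, the zeros of both are simple.
\end{corollary}

\begin{proof}
The sum $\sum_\pi\sgn(\pi)x^{\exc(\pi)}$ is the determinant of the $n\times n$ matrix with $x$ above the diagonal and $1$ elsewhere, and it equals $(1-x)^{n-1}$~\cite{Mantaci,Siva}. The two polynomials are therefore $\frac12\bigl(A_n\pm(1-x)^{n-1}\bigr)$. For $n\ge6$, apply Theorem~\ref{thm:dominated} with $c_1=\pm1$. For $n=2,3,4,5$, the even polynomials are $1$ and those in~\eqref{eq:small}. The odd polynomials are $x$, $3x$, $x(7+4x+x^2)$, and $15x(1+x)^2$.
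\end{proof}

Rossi~\cite[Conjecture~6.16]{Rossi} conjectured that a characteristic polynomial arising from the face lattice of the permutohedron has only real zeros. He showed that this amounts to the reality of all solutions of $(1-x)A_n(x)=1$, and he checked it numerically for $n\le27$.

\begin{corollary}
For every $n\ge1$, the polynomial $(1-x)A_n(x)-1$ has only real zeros.
\end{corollary}

\begin{proof}
Let $n\ge6$. The transform in degree $n$ is $G_n(z)-\bigl(\frac{1+z}2\bigr)^n$. By Proposition~\ref{prop:horner}, $G_n$ oscillates strictly with amplitude one at some points $z_0,\ldots,z_{n-1}$. The transform has sign $(-1)^j$ at $z_j$ for $1\le j\le n-1$. It thus has $n-2$ distinct zeros in $(-1,1)$, which give $n-2$ negative zeros in $x$. Also $x=0$ is a zero. A real polynomial of degree $n$ with $n-1$ real zeros has no nonreal zero.

For $n\le5$, the polynomials are $-x$, $-x^2$,
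\[
 x(3-3x-x^2),\qquad x(10-10x^2-x^3),\qquad x(25+40x-40x^2-25x^3-x^4).
\]
The quadratic factor has positive discriminant. The cubic factor alternates in sign at $-10,-2,0,1$. The quartic factor alternates in sign at $-3,-1,0,1$, so three of its zeros, and hence all four, are real.
\end{proof}

\end{document}
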